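\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Js}{J_{\mathrm{sing}}}

\title{A Short Proof of Singular Symplectic Reduction\\ in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the singular reduction theorem of
Diez and Rudolph for weakly symplectic manifolds with group-valued momentum
maps. A dimension count replaces the Marle--Guillemin--Sternberg structure of
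the normal form, and the average of a single vector replaces the duality theory
of locally convex spaces. The assumption that the orbits are symplectically
closed drops out. We also show by an example that the reduced form can be
degenerate unless the model spaces satisfy a mild completeness condition, which
holds for all Fr\'echet spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Meyer \cite{Meyer} and Marsden and Weinstein \cite{MW}, a
level set of the momentum map of a free and proper action has a symplectic
quotient. If the action is not free, the quotient is still a union of
symplectic manifolds, indexed by orbit types. This goes back to Arms, Marsden
and Moncrief \cite{AMM}. Sjamaar and Lerman \cite{SL} proved that the pieces
form a stratification, see also \cite{BL,LW}. Their proof rests on the
Marle--Guillemin--Sternberg (MGS) normal form and thus on the Darboux theorem,
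which is false for weakly symplectic forms \cite{Marsden}. The alternative
approach of Cushman and \'Sniatycki \cite{CS} integrates Hamiltonian vector
fields, and this is not possible on general Fr\'echet manifolds either.

An infinite-dimensional version was obtained by Diez and Rudolph
\cite[Section~7.1]{DR}, following \cite[Theorem~4.3.5]{Diez}. Its hypothesis is
a normal form of the momentum map alone. Their proof, the only one we know in
this generality, draws on three sources:
\begin{enumerate}
\item Smoothness of the pieces comes from an MGS normal form, that is, a normal
  form whose singular part is again a momentum map for the stabilizer.
\item Non-degeneracy of the reduced forms comes from a Bifurcation Lemma for
  dual pairs and from a theory of symplectic topologies built on the
  Mackey--Arens, Bipolar and Hahn--Banach Theorems. For this step the orbits are
  assumed to be symplectically closed.
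\item The orbit types in a slice and the frontier condition are handled by
  results of the earlier papers \cite{DRslice,DRnormal}.
\end{enumerate}

In this paper, we prove the theorem without these tools. An ordinary normal form
at a point with stabilizer $H$ describes the level set as the zero set of a map
from a vector space $E$ to a vector space $C$. We only use that $C$ has the same
dimension as $H$. A certain square matrix is then invertible, and this forces the
map to vanish near the origin on the fixed subspace $E^H$. Hence $E^H$ is a chart
of the reduced piece, and the reduced form is the restriction of the original one
to this chart. It inherits non-degeneracy from $E$ by averaging. Apart from
calculus, Haar measure and point-set topology, no outside result is needed.

One hypothesis has to be made explicit. The main setting of \cite{DR} is that of
Fr\'echet manifolds, but more general locally convex model spaces are admitted.
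We prove the whole theorem for Fr\'echet and, more generally, Mackey complete
model spaces. For arbitrary locally convex model spaces we prove all of it except
the non-degeneracy of the reduced form, and we show that this one assertion is
false in that generality.

The paper is organized as follows. Section~\ref{sec:setting} fixes the
definitions. Section~\ref{sec:reduction} contains the entire proof, which is
summarized in Theorem~\ref{thm:main}. Section~\ref{sec:complements} is not needed
for the proof. There we check our hypotheses in the situation in which \cite{DR}
constructs MGS normal forms, and we give the counterexample. The appendix recalls
slices and stratifications.

Several ideas are inherited. The local product description of the pieces, the
plan of showing that the singular part has zero derivative along $E^H$, and the
scaling argument for the frontier condition are those of \cite{DR}, with
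ancestors in \cite{AMM,SL}. That the fixed vectors of a compact group form a
symplectic subspace is classical in finite dimensions \cite[Lemma~27.1]{GS}, and
so is the proof by averaging. What we add is the dimension count of
Proposition~\ref{prop:local}, the observation that these elementary arguments
suffice, and Example~\ref{ex:incomplete}.

\section{Momentum maps and their normal forms}
\label{sec:setting}

Manifolds and Lie groups are Hausdorff and modeled on Hausdorff locally convex
spaces, as in \cite{Neeb}. In suitable charts, a submanifold is a closed linear
subspace and a submersion is the projection of a product onto a factor. In
particular, submersions have smooth local sections. A symplectic form is a closed
$2$-form $\omega$ such that $v\mapsto\omega_p(v,\cdot)$ is injective at every
point $p$.

Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$, preserving
$\omega$. Let $G^*$ be an abelian Lie group whose Lie algebra $\g^*$ is paired
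with $\g$ by a continuous non-degenerate bilinear form $\kappa$. A
\emph{momentum map} is a smooth map $J\colon M\to G^*$ with
\begin{equation}\label{eq:momentum}
  \kappa\bigl(\delta_pJ(v),\xi\bigr)=\omega_p(v,\xi.p)
  \qquad (v\in T_pM,\ \xi\in\g),
\end{equation}
where $\delta_pJ\colon T_pM\to\g^*$ is the left logarithmic derivative. For
$G^*=\g^*$ this is the usual notion. We assume that $J$ is equivariant for a given
action of $G$ on $G^*$.

Throughout, we fix $\mu\in G^*$ whose stabilizer $G_\mu$ is a Lie subgroup acting
properly\footnote{That is, $(g,p)\mapsto(g\cdot p,p)$ is closed and has compact
fibers. For Fr\'echet manifolds this means that preimages of compact sets are
compact. We use properness only to know that the orbit space is Hausdorff.} on $M$.
Points of $M_\mu=J^{-1}(\mu)$ have their stabilizers in $G_\mu$, and orbit types
refer to conjugation in $G_\mu$. We write $M_{(H),\mu}$ for the set of points of
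$M_\mu$ of orbit type $(H)$ and put
\[
  \check M_\mu=M_\mu/G_\mu,\qquad \check M_{(H),\mu}=M_{(H),\mu}/G_\mu .
\]

\begin{defn}\label{def:nf}
Let $m\in M_\mu$ have as stabilizer a compact Lie group $H$. A \emph{normal form}
of $J$ at $m$ consists of
\begin{enumerate}
\item a slice $S$ at $m$ for the $G_\mu$-action (Definition~\ref{def:slice}), a
  smooth representation of $H$ on a locally convex space $X=E\oplus F$ with
  invariant summands, and an $H$-equivariant diffeomorphism $\iota\colon U\to S$
  with $\iota(0)=m$, where $U\subseteq X$ is open and invariant,
\item a chart $\rho$ of $G^*$ around $J(S)$ with values in a locally convex space
  $Y=C\oplus I$,
\end{enumerate}
such that both direct sums are topological and $f=\rho\circ J\circ\iota$ is of the
form
\begin{equation}\label{eq:nf}
  f(x_1+x_2)=\hat J(x_2)+\Js(x_1+x_2)\qquad(x_1\in E,\ x_2\in F).
\end{equation}
Here $\hat J\colon F\to I$ is a linear topological isomorphism, and
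$\Js\colon U\to C$ is smooth with $\Js(0)=0$ and $T_0\Js=0$.
\end{defn}

Every equivariant normal form in the sense of \cite[Section~4]{DR} is of this
kind. The spaces $E$, $F$, $C$, $I$ are the kernel, coimage, cokernel and image of
that paper. We identify $X$ with $T_mS$ by $T_0\iota$, so that $\omega_m$ becomes
an $H$-invariant form on $X$. By \eqref{eq:nf} and (SL2),
\begin{equation}\label{eq:level}
  \iota(x)\in M_\mu\iff x\in E\text{ and }\Js(x)=0,
  \qquad\text{and then }G_{\iota(x)}=H_x .
\end{equation}

\begin{defn}\label{def:properties}
A normal form at $m$
\begin{enumerate}
\item is \emph{balanced} if $\dim C=\dim H$,
\item is \emph{non-degenerate} if $\omega_m$ is non-degenerate on $E$,
\item is \emph{quadratic} if the zero set of $\Js$ in $U\cap E$ is $U\cap Q$, where
  \[ Q=\{x\in E:\omega_m(x,\xi.x)=0\text{ for all }\xi\in\h\}, \]
\item has the \emph{approximation property} if $S$ meets $M_{(L),\mu}$ for every
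  orbit type $(L)\le(H)$ that occurs in $M_\mu$.
\end{enumerate}
\end{defn}

\begin{remark}[MGS normal forms]\label{rem:MGS}
In \cite[Section~6.3]{DR}, an \emph{MGS normal form} is an equivariant normal form
with $Y=\g^*$ and the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ restricts to a non-degenerate pairing of $C$ with $\h$,
\item the restriction $\bar\omega$ of $\iota^*\omega$ to $U\cap E$ is
  non-degenerate at $0$,
\item $\Js$ restricts to a momentum map for the $H$-action on $(U\cap E,\bar\omega)$.
\end{enumerate}
It is \emph{strong} if $\bar\omega$ is constant and
$\kappa(\Js(x),\xi)=\frac12\omega_m(x,\xi.x)$ for $x\in U\cap E$ and $\xi\in\h$.
Thus an MGS normal form is balanced by (a) and non-degenerate by (b), and a strong
one is quadratic by (a). Property (c) will not be used. By \eqref{eq:level}, our
approximation property is the one of \cite[Section~7.1]{DR}.
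\end{remark}

\section{Singular symplectic reduction}
\label{sec:reduction}

We begin with the dimension count. Let $E^H$ denote the closed subspace of
$H$-fixed vectors in $E$.

\begin{prop}\label{prop:local}
For a balanced normal form at $m$, there is a convex open neighborhood
$U_0\subseteq U$ of $0$ such that $U_0\cap\iota^{-1}(M_{(H),\mu})=U_0\cap E^H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:compact}, a stabilizer $H_x\subseteq H$ is conjugate to $H$ only
if it equals $H$. In view of \eqref{eq:level}, it remains to show that $\Js$
vanishes on $E^H$ near $0$.

For $y$ in the range of $\rho$, define $\theta_y\colon Y\to\h^*$ by
$\theta_y(u)(\xi)=\kappa\bigl(\delta_y(\rho^{-1})(u),\xi\bigr)$. This map is
surjective, because $\delta_y(\rho^{-1})$ is an isomorphism, $\kappa$ is
non-degenerate and $\h$ is finite-dimensional. If $x\in U$ is fixed by $H$, then
$\xi.\iota(x)=0$ for $\xi\in\h$, and \eqref{eq:momentum} gives
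\begin{equation}\label{eq:theta}
  \theta_{f(x)}\circ T_xf=0 .
\end{equation}
For $x=0$ this says that $\theta_0$ vanishes on $I$. So $\theta_0$ maps $C$ onto
$\h^*$, and it does so bijectively since the dimensions agree. Invertibility of a
square matrix is an open condition. We can therefore choose a convex $U_0$ such
that $\theta_{f(x)}$ is injective on $C$ for all $x\in U_0$.

Let $x\in U_0\cap E^H$. The curve $c(t)=f(tx)=\Js(tx)$, $0\le t\le1$, runs in $C$
and satisfies $\theta_{c(t)}(\dot c(t))=0$ by \eqref{eq:theta}. Hence $\dot c=0$
and $\Js(x)=c(0)=0$.
\end{proof}

The manifold $\iota(U_0\cap E^H)$ provides both the chart and the form on the
quotient.

\begin{prop}\label{prop:pieces}
Assume that $J$ has a balanced normal form at every point of $P=M_{(H),\mu}$. Then
$P$ is a submanifold of $M$, and $\check P=P/G_\mu$ has a unique manifold structure
for which $\pi\colon P\to\check P$ is a submersion. There is a unique $2$-form
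$\check\omega$ with $\pi^*\check\omega=\omega|_P$. It is closed, and
\begin{equation}\label{eq:tangent}
  \bigl(T_{\pi(m)}\check P,\check\omega\bigr)\cong\bigl(E^{G_m},\omega_m\bigr)
  \qquad\text{for every }m\in P .
\end{equation}
\end{prop}

\begin{proof}
Let $m\in P$. We may take $G_m$ as the representative $H$ of the orbit type. Put
$N=\iota(U_0\cap E^H)$. By (SL3), the map $(w,x)\mapsto\chi(w)\cdot\iota(x)$ is a
diffeomorphism of $W\times U_0$ onto an open neighborhood of $m$. Since $P$ is
invariant, Proposition~\ref{prop:local} shows that $P$ corresponds to
$W\times(U_0\cap E^H)$. So $P$ is a submanifold, and $G_\mu\cdot N$ is open in $P$.

By (SL2), and because $H$ fixes $N$ pointwise, no orbit meets $N$ twice. Thus
\[
  r\colon G_\mu\cdot N\to N,\qquad g\cdot n\mapsto n
\]
is well defined, and its fibers are the orbits. In the above coordinates $r$ is
the projection onto the second factor, so by invariance it is a submersion
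everywhere. It induces a homeomorphism $\check r$ of the open set
$\pi(N)\subseteq\check P$ onto $N$, with inverse $\pi|_N$. We take the maps
$\check r$ as charts. The transition map from $N'$ to $N$ is the restriction of $r$
to $N'\cap G_\mu\cdot N$, hence smooth. Since $\check r\circ\pi=r$, the map $\pi$
is a submersion. For two manifold structures with this property, the identity of
$\check P$ is locally $\pi$ composed with a smooth section. It is therefore smooth
in both directions, which proves uniqueness.

Next, we claim that
\begin{equation}\label{eq:basic}
  \omega|_{G_\mu\cdot N}=r^*(\omega|_N).
\end{equation}
Both sides are invariant, so we compare them at $n\in N$. By the product
coordinates, every $u\in T_nP$ differs from $T_nr(u)$ by a vector $\xi.n$ with
$\xi\in\g_\mu$. As $J$ is constant on $P$, such a vector is $\omega$-orthogonal to
$T_nP$ by \eqref{eq:momentum}. This proves \eqref{eq:basic}. Hence the closed forms
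$\check r^*(\omega|_N)$ all pull back under $\pi$ to $\omega|_P$. Pull-back by a
surjective submersion is injective, so they agree on overlaps and define the
unique form $\check\omega$. Finally, \eqref{eq:tangent} holds because $T_mN=E^H$.
\end{proof}

Recall that a locally convex space is \emph{Mackey complete} if a sequence
converges whenever $x_j-x_k\in\varepsilon_{jk}B$ with $B$ bounded and
$\varepsilon_{jk}\to0$. Every sequentially complete space, in particular every
Fr\'echet space, has this property, and it passes to closed subspaces.

\begin{prop}\label{prop:average}
If a normal form is non-degenerate and $E$ is Mackey complete, then $\omega_m$ is
non-degenerate on $E^H$.
\end{prop}

\begin{proof}
For $w\in E$, the Haar average $\bar w=\int_Hh\cdot w\,dh$ exists and lies in
$E^H$.\footnote{Fix a bi-invariant metric on $H$, and let $B$ be the closed convex
hull of the compact set $\{h\cdot(\xi.w):h\in H,\ |\xi|\le1\}$. By the mean value
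theorem, Riemann sums for partitions of $H$ of mesh $\varepsilon$ and
$\varepsilon'$ differ by an element of $(\varepsilon+\varepsilon')B$. So they
converge, and the limit does not depend on the partitions. It is invariant because
translations preserve the mesh.} For $v\in E^H$, invariance of $\omega_m$ gives
\[
  \omega_m(v,\bar w)=\int_H\omega_m(h\cdot v,h\cdot w)\,dh=\omega_m(v,w).
\]
Thus, if $v$ is orthogonal to $E^H$, then it is orthogonal to $E$, and so $v=0$.
\end{proof}

It remains to see how the pieces are attached to each other.

\begin{prop}\label{prop:frontier}
Assume that at every point of $M_\mu$ there is a balanced quadratic normal form
with the approximation property. Then the orbit type decompositions of $M_\mu$ and
$\check M_\mu$ are stratifications.
\end{prop}

\begin{proof}
Let $(L)$ occur in $M_\mu$, and let $m\in M_\mu$ have stabilizer $H$. We show that
\begin{equation}\label{eq:closure}
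  m\in\overline{M_{(L),\mu}}\iff(L)\le(H).
\end{equation}
If $m$ is in the closure, then the open set $G_\mu\cdot S$ meets $M_{(L),\mu}$.
Hence so does $S$, and $(L)\le(H)$ by \eqref{eq:level}. Conversely, if $(L)\le(H)$,
the approximation property provides $x\in U\cap Q$ with $\iota(x)\in M_{(L),\mu}$.
For small $t>0$, the point $tx$ lies in $U\cap Q$ and has the same stabilizer as
$x$. So $\iota(tx)\in M_{(L),\mu}$, and $\iota(tx)\to m$ as $t\to0$.

Since $\le$ is antisymmetric by Lemma~\ref{lem:compact}, \eqref{eq:closure} gives
the frontier condition in $M_\mu$. The pieces are submanifolds by
Proposition~\ref{prop:pieces}, hence locally closed. The projection
$M_\mu\to\check M_\mu$ is open, so taking preimages commutes with closures, and the
quotient topology of $\check M_{(H),\mu}$ is its relative topology. Therefore all
these properties pass to $\check M_\mu$.
\end{proof}

Propositions~\ref{prop:pieces}, \ref{prop:average} and~\ref{prop:frontier},
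together with Remark~\ref{rem:MGS}, prove the following.

\begin{thm}[Singular Reduction Theorem]\label{thm:main}
Let $(M,\omega)$ be a symplectic $G$-manifold with equivariant momentum map
$J\colon M\to G^*$, and let $G_\mu$ be a Lie subgroup of $G$ acting properly on
$M$. Assume that $J$ has a balanced normal form, for example an MGS normal form, at
every point of $M_\mu$.
\begin{enumerate}[label=(\roman*)]
\item Each $M_{(H),\mu}$ is a submanifold of $M$, and $\check M_{(H),\mu}$ has a
  unique manifold structure for which the projection $\pi_{(H),\mu}$ is a
  submersion.
\item If the normal forms can be chosen quadratic, for example strong MGS, and with
  the approximation property, then the orbit type decompositions of $M_\mu$ and
  $\check M_\mu$ are stratifications.
\item Each $\check M_{(H),\mu}$ carries a unique $2$-form with
  \[ \pi_{(H),\mu}^*\,\check\omega_{(H),\mu}=\omega|_{M_{(H),\mu}}, \]
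  and this form is closed. It is symplectic if the normal forms are non-degenerate,
  as MGS normal forms are, and $M$ is modeled on Fr\'echet or, more generally,
  Mackey complete spaces.
\end{enumerate}
\end{thm}

For MGS normal forms this is the Singular Reduction Theorem of \cite{DR}, without
the assumption made there that $\g.m$ is symplectically closed. The completeness
condition in (iii) is discussed in Section~\ref{sec:completeness}.

\begin{remark}[Connected strata]
If one takes the connected components of the sets $\check M_{(H),\mu}$ as strata,
as in \cite{SL}, then (ii) holds without the approximation property. Let $A\ne B$
be components of types $(H)$ and $(L)$, and let $[m]\in A\cap\overline B$ with
$G_m=H$. Then $[\iota(x)]\in B$ for some $x\in U_0\cap Q$. For $y\in U_0\cap E^H$
and $\xi\in\h$ we have $\xi.y=0$ and $\omega_m(y,\xi.x)=-\omega_m(\xi.y,x)=0$. So
for $0<t\le1$ the point $(1-t)y+tx$ lies in $U_0\cap Q$ and has the same stabilizer
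as $x$. Letting $t\to0$ gives $[\iota(y)]\in\overline B$. Hence $A\cap\overline B$
is open and closed in $A$, and $A\subseteq\overline B$. Moreover, $(L)\le(H)$, and
$(L)\ne(H)$ because components are relatively closed. Thus
$B\cap\overline A=\emptyset$.
\end{remark}

\section{Discussion of the hypotheses}
\label{sec:complements}

\subsection{Bypassing the MGS normal form}

In \cite[Section~6.3]{DR}, an MGS normal form is produced from an equivariant one
under two closedness conditions and a condition on the chart of $G^*$. For parts
(i) and (iii) of Theorem~\ref{thm:main}, this construction can be skipped and the
chart condition dropped. As in \cite{DR}, we take it for granted in this subsection
that $\g_\mu=\{\xi\in\g:\xi.\mu=0\}$, which is automatic if $G$ has an exponential
map. The following computation is the one behind the Bifurcation Lemma of
\cite[Section~6.2]{DR}.

\begin{prop}
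Any normal form at $m$ is balanced if the image of $\delta_mJ$ equals its double
annihilator under $\kappa$. It is non-degenerate if $\g.m$ is symplectically
closed, that is, equal to its double $\omega$-orthogonal.
\end{prop}

\begin{proof}
By equivariance, $\delta_mJ(\xi.m)=0$ if and only if $\xi\in\g_\mu$. By (SL3),
$T_mM=\g_\mu.m\oplus X$, and $\xi\in\g_\mu$ satisfies $\xi.m=0$ only if $\xi\in\h$.
Hence $\ker\delta_mJ=\g_\mu.m\oplus E$, the image of $\delta_mJ$ has codimension
$\dim C$, and $\{\xi\in\g:\xi.m=0\}=\h$. By \eqref{eq:momentum}, the annihilator of
the image is therefore $\h$. So its double annihilator has codimension $\dim\h$,
which proves the first claim.

Equation \eqref{eq:momentum} also gives $\ker\delta_mJ=(\g.m)^\omega$. If $v\in E$
is orthogonal to $E$, it is thus orthogonal to $\g_\mu.m\oplus E=(\g.m)^\omega$.
By assumption, $v=\xi.m$ for some $\xi\in\g$. Now $\delta_mJ(v)=0$ forces
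$\xi\in\g_\mu$, and $v\in\g_\mu.m\cap X=\{0\}$.
\end{proof}

\subsection{Completeness}
\label{sec:completeness}

For arbitrary model spaces, \eqref{eq:tangent} shows that the reduced form is
symplectic exactly when $\omega_m$ is non-degenerate on $E^{G_m}$ for all $m$. In
\cite[Section~5]{DR}, the latter is deduced by averaging a functional. That the
average is again represented by a vector tacitly requires some completeness, and no
other proof can avoid this.

\begin{example}\label{ex:incomplete}
Let $M$ be the real vector space of complex rational functions $u$ whose poles lie
in $\{1<|z|<\infty\}$ and which satisfy $u(\infty)\in\R$. Give it the topology
induced from $C^\infty(S^1,\C)$. The space $M$ is stable under the rotations
$u(z)\mapsto u(\lambda z)$ and under their generator $Du=izu'$. So
$G=\mathrm U(1)$ acts smoothly and properly on $M$, preserving the constant form
\[
  \omega(u,v)=\operatorname{Im}\frac1{2\pi}\int_0^{2\pi}
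  \overline{u(e^{it})}\,v(e^{it})\,dt .
\]
For $0<|a|<1$, both $k_a(z)=(1-\bar az)^{-1}$ and $ik_a$ belong to $M$. Cauchy's
formula gives $\omega(k_a,u)=\operatorname{Im}u(a)$ and
$\omega(ik_a,u)=-\operatorname{Re}u(a)$. Hence $\omega$ is symplectic. In terms of
the Taylor coefficients $u_n$ of $u$ at $0$, an equivariant momentum map is
\[
  J(u)=\tfrac12\,\omega(u,Du)=\tfrac12\sum_{n\ge1}n|u_n|^2 .
\]
Its zero set consists of the constants in $M$, that is, of the real constants $c$.
Each of them is a fixed point, so $\g.c=\{0\}$ is symplectically closed. Since
$J(c+u)=J(u)$, the data $S=E=M$, $\iota(u)=c+u$, $C=\R$, $F=I=\{0\}$,
$\rho=\mathrm{id}$ and $\Js=J$ form a strong MGS normal form at $c$. Yet the reduced
space at $0$ is the real line, which carries no symplectic form.
\end{example}

\appendix
\section{Slices and stratification}

We recall the notions of \cite{DRslice} and \cite[Appendix~A]{DR}, keeping only the
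conditions on a slice that we use. Let a Lie group $K$ act on $M$. In the main text,
$K=G_\mu$.

\begin{defn}\label{def:slice}
A \emph{slice} at a point $m$ with stabilizer $H$ is a submanifold $S\ni m$ such that
\begin{enumerate}[label=(SL\arabic*),leftmargin=*]
\item $H\cdot S\subseteq S$,
\item $g\in K$ and $g\cdot S\cap S\ne\emptyset$ imply $g\in H$,
\item $K\to K/H$ is a principal bundle, and it has a section $\chi$ over an open
  neighborhood $W$ of the identity coset such that $(w,s)\mapsto\chi(w)\cdot s$ is
  a diffeomorphism of $W\times S$ onto an open neighborhood of $m$.
\end{enumerate}
\end{defn}

After multiplying $\chi$ on the right by an element of $H$, we may and do assume
that it sends the identity coset to the identity. For subgroups of $K$, we write
$(L)\le(H)$ if $L$ is conjugate to a subgroup of $H$.

\begin{lemma}\label{lem:compact}
A compact Lie subgroup $H\subseteq K$ is not conjugate to a proper subgroup of
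itself. Consequently, $\le$ is antisymmetric on the conjugacy classes of such
subgroups.
\end{lemma}

\begin{proof}
Being compact, $H$ is finite-dimensional. If $gHg^{-1}\subseteq H$, then $gHg^{-1}$
is a closed subgroup with the same dimension and the same finite number of
components as $H$, so it equals $H$. If $aLa^{-1}\subseteq H$ and
$bHb^{-1}\subseteq L$, then $abH(ab)^{-1}\subseteq aLa^{-1}\subseteq H$, and equality
holds throughout.
\end{proof}

\begin{defn}
A \emph{stratification} of a Hausdorff space is a partition into locally closed
subsets, each a smooth manifold in the relative topology, that satisfies the
\emph{frontier condition}: if $A\ne B$ are pieces with
$A\cap\overline B\ne\emptyset$, then $A\subseteq\overline B$ and
$B\cap\overline A=\emptyset$.
\end{defn}

\end{document}
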